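\documentclass[11pt]{amsart}
\usepackage{mathptmx}
\usepackage{amssymb,amsmath,amsthm,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\numberwithin{equation}{section}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\R}{{\mathbb R}}

\title[Extremal eigenvalues in a K\"ahler class]{A short proof of the extremality criterion for Laplace eigenvalues in a K\"ahler class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58J50, 49R05, 53C55, 32Q20}
\keywords{Laplace eigenvalues, extremal metric, K\"ahler class, K\"ahler--Einstein metric.}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Apostolov, Jakobson, and Kokarev on K\"ahler metrics that are $\lambda_k$-extremal in their K\"ahler class. It consists of one integration by parts, one weak limit, and one explicitly chosen deformation. We also derive their criterion for the $\lambda_1$-extremality of K\"ahler--Einstein metrics.
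\end{abstract}

\maketitle

\section{Introduction}
\subsection{Motivation}
Let $(M,g)$ be a closed connected Riemannian manifold, and let
$$
0=\lambda_0(g)<\lambda_1(g)\leqslant\lambda_2(g)\leqslant\ldots
$$
be the spectrum of its Laplacian, listed with multiplicities. The search for metrics that make these numbers as large as possible starts with Hersch's theorem~\cite{He} on the $2$-sphere. Where an eigenvalue is multiple it need not be differentiable in $g$, and the notion of a critical metric has to be adapted. This was done by Nadirashvili~\cite{Na} and by El Soufi and Ilias~\cite{SI}, who showed that such metrics carry a quadratic relation between eigenfunctions.

On a complex manifold it is natural to let the metric vary in a K\"ahler class. Upper bounds in this setting are due to Bourguignon, Li, and Yau~\cite{BLY} for $\lambda_1$ and to Kokarev~\cite{Ko} for all $\lambda_k$, in both cases using holomorphic maps to projective spaces. A recent preprint of Yuan~\cite{Yu} treats arbitrary compact K\"ahler manifolds.

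\subsection{Extremal metrics in a K\"ahler class}
The corresponding quadratic relation was found by Apostolov, Jakobson, and Kokarev. Their main result~\cite[Theorem~2.1]{AJK} says that a metric which is $\lambda_k$-extremal in its K\"ahler class has non-zero $\lambda_k$-eigenfunctions $f_1,\ldots,f_\ell$ with
$$
\sum_{i=1}^\ell\Big(\lambda_k^2f_i^2-2\lambda_k\abs{df_i}^2+\abs{dd^cf_i}^2\Big)=0,
$$
and that the converse holds for $k=1$. Narita~\cite{Nar} extended the theorem, by the same method, to deformations that also move the K\"ahler class.

The purpose of this note is to prove the theorem of~\cite{AJK}, in full generality, by a more direct argument. We never differentiate the Laplacian or an eigenfunction with respect to the metric. Instead we differentiate the Dirichlet integral, which is a polynomial in the K\"ahler form, and Stokes' theorem produces the expression above at once. We then use a suitable sum of such expressions as a K\"ahler potential. Extremality along this single deformation forces the sum to vanish.

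The proof occupies Sect.~\ref{s:proof}; in Sect.~\ref{s:discussion} we compare it with the earlier ones and name the sources of its ideas. In Sect.~\ref{s:KE} we deduce the K\"ahler--Einstein form of the criterion~\cite[Theorem~3.2]{AJK}. No result of~\cite{AJK} or~\cite{SI} is used.

\section{The extremality criterion}
\subsection{Statement of the theorem}
Let $(M,J,g,\omega)$ be a compact connected K\"ahler manifold of complex dimension $m$, where $\omega=g(J\cdot,\cdot)$. We write $d^c=i(\bar\partial-\partial)$ and $\omega^{[j]}=\omega^j/j!$, with $\omega^{[-1]}=0$. The volume form is $v=\omega^{[m]}$, the Laplacian $\Delta$ is non-negative, and $\norm{\cdot}$ is the norm of $L^2(M,v)$. The pointwise norm on $2$-forms is normalized by $\abs{\omega}^2=m$.

By a \emph{deformation} of $g$ we mean a family $g_t$ of K\"ahler metrics on $(M,J)$, analytic in $t$, such that $g_0=g$ and the K\"ahler forms $\omega_t$ lie in the class $[\omega]$. The following definition is that of~\cite{AJK}.

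\begin{defn}
Let $k\geqslant 1$. The metric $g$ is \emph{$\lambda_k$-extremal} if every deformation satisfies
\begin{equation}
\label{def}
\left.\frac{d}{dt}\right|_{t=0-}\!\!\lambda_k(g_t)\cdot\left.\frac{d}{dt}\right|_{t=0+}\!\!\lambda_k(g_t)\leqslant 0.
\end{equation}
\end{defn}

The existence of the one-sided derivatives is classical and is presupposed by the definition. The two estimates that we prove, \eqref{ascent} and~\eqref{upper} below, do not rely on it.

Put $\lambda=\lambda_k(g)$, and let $E$ be the corresponding eigenspace. For $f\in E$ we set
$$
L(f)=\lambda^2f^2-2\lambda\abs{df}^2+\abs{dd^cf}^2.
$$

\begin{thm}[Apostolov--Jakobson--Kokarev]
\label{t:main}
If $g$ is $\lambda_k$-extremal, then there are non-zero functions $f_1,\ldots,f_\ell\in E$, $\ell\geqslant 1$, such that
\begin{equation}
\label{relation}
\sum_{i=1}^\ell L(f_i)=0.
\end{equation}
Conversely, if $k=1$ and such functions exist, then $g$ is $\lambda_1$-extremal.
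\end{thm}

\subsection{Discussion}
\label{s:discussion}
The proof in~\cite{AJK} has four ingredients:
\begin{itemize}
\item[(a)] the formula of~\cite{SI} for the one-sided derivatives of $\lambda_k$, obtained from the analytic eigenvalue branches of Kato--Rellich theory;
\item[(b)] the derivative of the operator $\Delta_{g_t}$, identified by means of Schur's lemma for $U(m)$;
\item[(c)] an expansion of the fourth order operator $\delta^c\delta(f\,dd^cf)$, using the Levi-Civita connection and the K\"ahler identities;
\item[(d)] a Hahn--Banach separation in $L^2$, after which the separating function is smoothed and its mean value is corrected.
\end{itemize}
The proof in~\cite{Nar} has the same ingredients. The general theories of Petrides and Tewodrose~\cite{PT} and of Vinokurov~\cite{Vi} offer Clarke subdifferentials in place of (a) and (d), and leave the K\"ahler computation to be done.

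Below, (b) and (c) are together replaced by the integration by parts in Lemma~\ref{l:stokes}. In place of (a) we use the much weaker Lemma~\ref{l:limit}, whose proof follows a single eigenfunction to its limit. In place of (d) we name the deformation that does the work; its potential is smooth by construction. The converse needs only Rayleigh's principle.

Each of these devices has a history. Combining a first variation with convexity is the idea of~\cite{Na,SI}. The wedge product form of the Dirichlet integral is the one exploited in~\cite{BLY}, and formula~\eqref{L:wedge} appears in~\cite[Sect.~2.2]{AJK} as a reformulation of~\eqref{relation}. Limits of eigenfunctions take the place of analytic perturbation theory in the work of Fraser and Schoen~\cite{FS}. Lemma~\ref{l:limit} is a pared-down version of the computation of directional derivatives in~\cite{Pe,PT}, which follows a whole cluster of eigenvalues. Taking the shortest vector of a convex hull is the textbook route to separation in Euclidean space, and the usual way to choose a direction in non-smooth optimization, see~\cite{Wo}.

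\subsection{Proof of Theorem~\ref{t:main}}
\label{s:proof}
At a given point, let $a_1,\ldots,a_m$ be the eigenvalues of $dd^cf$ with respect to $\omega$, so that $\Delta f=-\sum a_j$ and $\abs{dd^cf}^2=\sum a_j^2$. Multiplying out in a unitary frame gives
\begin{equation}
\label{pointwise}
\begin{gathered}
df\wedge d^cf\wedge\omega^{[m-1]}=\abs{df}^2v,\qquad dd^cf\wedge\omega^{[m-1]}=-(\Delta f)v,\\
(dd^cf)^2\wedge\omega^{[m-2]}=\sum_{i\ne j}a_ia_j\,v=\big((\Delta f)^2-\abs{dd^cf}^2\big)v.
\end{gathered}
\end{equation}
For $f\in E$ we have $\Delta(f^2)=2\lambda f^2-2\abs{df}^2$, and hence
\begin{equation}
\label{L:wedge}
L(f)v=\lambda\Delta(f^2)v-(dd^cf)^2\wedge\omega^{[m-2]}.
\end{equation}

Let $g_t$ be a deformation, with volume forms $v_t$. The derivative of $\omega_t$ at $t=0$ is an exact real $(1,1)$-form, so by the $\partial\bar\partial$-lemma it equals $dd^c\varphi$ for a smooth function $\varphi$. On the Sobolev space $H^1(M)$ consider the symmetric forms
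$$
q_t(u,w)=\int_M\big((du,dw)_{g_t}-\lambda uw\big)v_t.
$$
Their coefficients are smooth in $t$, so $q_t=q_0+t\dot q+O(t^2)$ in the norm of bounded bilinear forms. The kernel of $q_0$ is $E$. Let $S=\{f\in E:\norm{f}=1\}$.

\begin{lemma}
\label{l:stokes}
For every $f\in E$ we have $\dot q(f,f)=\int_M\varphi L(f)v$.
\end{lemma}
\begin{proof}
By~\eqref{pointwise}, $q_t(f,f)=\int_M\big(df\wedge d^cf\wedge\omega_t^{[m-1]}-\lambda f^2\omega_t^{[m]}\big)$. Differentiate at $t=0$, and move $dd^c$ off $\varphi$ by Stokes' theorem. Since $dd^c(df\wedge d^cf)=-(dd^cf)^2$, we get
\begin{align*}
\dot q(f,f)&=\int_M dd^c\varphi\wedge\big(df\wedge d^cf\wedge\omega^{[m-2]}-\lambda f^2\omega^{[m-1]}\big)\\
&=\int_M\varphi\big(-(dd^cf)^2\wedge\omega^{[m-2]}+\lambda\Delta(f^2)v\big).
\end{align*}
The last bracket is $L(f)v$ by~\eqref{L:wedge}.
\end{proof}

\begin{lemma}
\label{l:limit}
Every sequence of non-zero numbers $t\to 0$ has a subsequence along which $(\lambda_k(g_t)-\lambda)/t$ converges to $\dot q(f,f)$ for some $f\in S$.
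\end{lemma}
\begin{proof}
Since $g_t\to g$ uniformly, $\lambda_k(g_t)\to\lambda$ by the min-max principle. Let $u_t$ be a $\lambda_k(g_t)$-eigenfunction with $\int_Mu_t^2v_t=1$, so that
\begin{equation}
\label{weak}
q_t(u_t,w)=(\lambda_k(g_t)-\lambda)\int_Mu_tw\,v_t\qquad\text{for all }w\in H^1(M).
\end{equation}
The $u_t$ are bounded in $H^1$. By Rellich's compactness theorem a subsequence converges, weakly in $H^1$ and strongly in $L^2$, to some $f$ with $\norm{f}=1$. In the limit~\eqref{weak} reads $q_0(f,\cdot)=0$, so $f\in S$. Now take $w=f$ in~\eqref{weak} and divide by $t$. As $q_0(u_t,f)=0$, this gives
$$
\dot q(u_t,f)+O(t)=\frac{\lambda_k(g_t)-\lambda}{t}\int_Mu_tf\,v_t.
$$
The left-hand side tends to $\dot q(f,f)$, and the integral tends to $1$.
\end{proof}

\noindent\emph{Necessity.} The map $L$ is quadratic on the finite-dimensional space $E$. Thus $L(S)$ is a compact set in a finite-dimensional space of smooth functions, and so is its convex hull. Let $\varphi$ be the element of this hull with the least $L^2$-norm. For $f\in S$ the function $s\mapsto\norm{\varphi+s(L(f)-\varphi)}^2$ on $[0,1]$ is smallest at $s=0$, whence
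$$
\int_M\varphi L(f)v\geqslant\norm{\varphi}^2.
$$
Apply the two lemmas to the deformation $\omega_t=\omega+t\,dd^c\varphi$. They yield the two-sided estimate
\begin{equation}
\label{ascent}
\liminf_{t\to 0}\frac{\lambda_k(g_t)-\lambda}{t}\geqslant\norm{\varphi}^2.
\end{equation}
The product in~\eqref{def} is therefore at least $\norm{\varphi}^4$, and extremality forces $\varphi=0$. This means that $\sum c_iL(h_i)=0$ for finitely many $h_i\in S$ and $c_i>0$. The functions $f_i=\sqrt{c_i}\,h_i$ satisfy~\eqref{relation}.

\smallskip
\noindent\emph{Sufficiency.} Let $k=1$, assume~\eqref{relation}, and let $g_t$ be any deformation. The mean value $b_i(t)$ of $f_i$ with respect to $v_t$ vanishes at $t=0$, and so is $O(t)$. Hence $w_i=f_i-b_i(t)$ satisfies
$$
q_t(w_i,w_i)=q_t(f_i,f_i)+\lambda\,b_i(t)^2\int_Mv_t=t\,\dot q(f_i,f_i)+O(t^2).
$$
By Lemma~\ref{l:stokes} and~\eqref{relation} we have $\sum\dot q(f_i,f_i)=0$. Since the $w_i$ are admissible in Rayleigh's principle for $\lambda_1(g_t)$,
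$$
(\lambda_1(g_t)-\lambda)\sum_i\int_Mw_i^2v_t\leqslant\sum_iq_t(w_i,w_i)=O(t^2).
$$
The sum on the left tends to $\sum\norm{f_i}^2>0$. Thus, for some constant $C$ and all small $t$,
\begin{equation}
\label{upper}
\lambda_1(g_t)\leqslant\lambda+Ct^2.
\end{equation}
So the left derivative is non-negative and the right derivative is non-positive, which gives~\eqref{def}. \qed

\smallskip
The theorem is proved. As a by-product, the argument shows that extremality can be tested on symmetric deformations alone; compare~\cite[Corollary~3.3]{AJK} for homogeneous K\"ahler--Einstein metrics.

\begin{cor}
Let $G$ be a group of holomorphic isometries of $g$. If~\eqref{def} holds with $k=1$ for all $G$-invariant deformations, then $g$ is $\lambda_1$-extremal. In particular, $g$ is $\lambda_1$-extremal whenever $G$ is transitive.
\end{cor}
\begin{proof}
The shortest element $\varphi$ of the convex hull of $L(S)$ is unique, and hence $G$-invariant. So the proof of necessity uses only an invariant deformation. It gives~\eqref{relation}, and sufficiency applies. If $G$ is transitive, then $\varphi$ is constant, and that deformation is trivial and satisfies~\eqref{def}.
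\end{proof}

\section{K\"ahler--Einstein manifolds with holomorphic vector fields}
\label{s:KE}
Suppose now that $g$ is K\"ahler--Einstein with positive scalar curvature, scaled so that ${\rm Ric}_g=g$. We take $k=1$, and write ${\rm Aut}_0(M,J)$ for the identity component of the group of biholomorphisms. As in~\cite{AJK}, the first eigenfunctions are described by a classical theorem of Matsushima~\cite{Ma}, of which we need the following part.

\begin{prop}[Matsushima]
\label{p:Ma}
If ${\rm Ric}_g=g$ and ${\rm Aut}_0(M,J)$ is non-trivial, then $\lambda_1(g)=2$, and $J\,{\rm grad}f$ is a Killing vector field for every first eigenfunction $f$.
\end{prop}

\begin{thm}[Apostolov--Jakobson--Kokarev]
\label{t:KE}
Under the hypotheses of Proposition~\ref{p:Ma}, the metric $g$ is $\lambda_1$-extremal if and only if there are non-zero functions $f_1,\ldots,f_\ell\in E$, $\ell\geqslant 1$, such that $\sum f_i^2\in\R\oplus E$, that is, such that $\sum f_i^2$ minus its mean value lies in $E$.
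\end{thm}
\begin{proof}
The kernel of $\Delta(\Delta-2)$ is $\R\oplus E$. By Theorem~\ref{t:main} it is therefore enough to show that
\begin{equation}
\label{factor}
2L(f)=\Delta(\Delta-2)(f^2)\qquad\text{for all }f\in E.
\end{equation}
An equivalent identity is derived in~\cite{AJK} from a Bochner formula; we obtain it by exterior calculus. The field $X=J\,{\rm grad}f$ satisfies $\imath_X\omega=-df$, and its dual $1$-form is $d^cf$. Being Killing, $X$ preserves this form, and Cartan's formula gives $\imath_Xdd^cf=-d\abs{df}^2$. Contracting the identity $dd^cf\wedge\omega^{[m-1]}=-2f\omega^{[m]}$ with $X$, we find
$$
df\wedge dd^cf\wedge\omega^{[m-2]}=-d\big(\abs{df}^2+f^2\big)\wedge\omega^{[m-1]}.
$$
Applying $d^c$ gives $(dd^cf)^2\wedge\omega^{[m-2]}=\Delta(\abs{df}^2+f^2)v$. So by~\eqref{L:wedge} we have $L(f)=\Delta(f^2-\abs{df}^2)$. This is~\eqref{factor}, because $(\Delta-2)(f^2)=2(f^2-\abs{df}^2)$.
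\end{proof}

\end{document}
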